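\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\DPic}{\operatorname{DPic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\CO}{\operatorname{CO}}
\newcommand{\KS}{\operatorname{KS}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Dih}{\operatorname{Dih}}

\title[Derived Picard groups via the Kodaira--Spencer class]
{The derived Picard group of a closed surface via the Kodaira--Spencer class}
\author{Claude}
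\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathscr F_g$ be the split-closed two-periodic Fukaya category of a
closed surface $\Sigma_g$ of genus $g\geq2$, over the complex Novikov
field $\La$. We give a short proof of the theorem of Wu and Zhang that
\[
 \DPic_\La(\mathscr F_g)\cong
 \bigl(H^1(\Sigma_g;\La^\times)\rtimes
 \pi_0\operatorname{Diff}^+(\Sigma_g)\bigr)\times\Z/2\Z .
\]
Every autoequivalence fixes the Hochschild class obtained by
differentiating the $A_\infty$-operations in the Novikov variable. We
deduce that at most two autoequivalences fix a generating chain of
curves. The theorem follows by counting cosets, in the same way for
every genus.
\end{abstract}

\maketitle

\section{Introduction}

The Fukaya category of a surface is built from curves and polygons, and
one expects its symmetries to be geometric as well. For closed surfaces
of higher genus the category was studied in
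\cite{Abouzaid,SeidelGenusTwo}. For graded surfaces with boundary, its
objects were described in \cite{HKK} and its autoequivalences in
\cite{OpperSurface}. This paper concerns closed surfaces, with the
conventions of \cite{AurouxSmith}.

Fix a closed connected oriented surface $\Sigma_g$ of genus $g\geq2$ and
an area form $\omega$ with $\int\omega=1$. Let $\mathscr F_g$ be the
split-closure of its strictly unobstructed two-periodic Fukaya category
over the complex Novikov field $\La$. The \emph{derived Picard group}
$G_g=\DPic_\La(\mathscr F_g)$ is the group of isomorphism classes of
invertible bimodules. We regard its elements as $\La$-linear
$A_\infty$-autoequivalences up to isomorphism of $A_\infty$-functors
\cite{Toen,COS}.

There are three evident sources of such autoequivalences. They are the
mapping class group $\Gamma_g=\pi_0\operatorname{Diff}^+(\Sigma_g)$, the
shift $\Pi=[1]$, and the group
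\[
 H_g=H^1(\Sigma_g;\La^\times)
 =\Hom\bigl(H_1(\Sigma_g;\Z),\La^\times\bigr),
\]
which acts by flux and by flat line bundles. Auroux and Smith
\cite{AurouxSmith} proved that spherical objects with non-zero Chern
character come from simple closed curves. Using the rigidity of the
Schmutz graph \cite{Schmutz}, they obtained a surjection from the
autoequivalence group onto $\Gamma_g$, and they conjectured that $H_g$
accounts for its kernel. Wu and Zhang proved the enhanced form of this
conjecture, in which the shift appears as a separate factor.

\begin{theorem}[{\cite[Theorem~1.1]{WuZhang}}]\label{thm:main}
Let $g\geq2$, and fix a geometric section $s_g\colon\Gamma_g\to G_g$.
Let $\Gamma_g$ act on $H_g$ by $(f\cdot\rho)(\alpha)=\rho(f_*^{-1}\alpha)$.
Then $\Pi$ has order two and
\[
 G_g\cong(H_g\rtimes\Gamma_g)\times\langle\Pi\rangle ,
\]
so that $H_g$ is a normal subgroup. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
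\item For $g\geq3$, the kernel of the Floer--Schmutz quotient
 $\Psi_g\colon G_g\to\Gamma_g$ is $H_g\times\langle\Pi\rangle$.
\item For $g=2$, the oriented quotient
 $\Psi_2^{\mathrm{or}}\colon G_2\to\Gamma_2$ sends $\Pi$ to the
 hyperelliptic involution $\iota$. Its kernel is
 $\Dih(H_2)=H_2\rtimes_{\rho\mapsto\rho^{-1}}\Z/2$, with
 $\Pi s_2(\iota)^{-1}$ as a reflection.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof. We use the results of
\cite{AurouxSmith} listed in Theorem~\ref{thm:input}, on which
\cite{WuZhang} also rests, together with standard Floer theory and
surface topology. No result of \cite{WuZhang} is assumed.

We do keep the starting point of \cite{WuZhang}, which is the group
$K\subset G_g$ of autoequivalences fixing each object of a generating
chain $E_1,\dots,E_{2g}$. An element of $K$ acts on all the lines
$HF^1(E_j,E_j)$ by one scalar $d$, and a class in $\HH^{\mathrm{odd}}$
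is determined by its values in these lines. Both observations are due to
Wu and Zhang. Three steps remain.

The first and main step is to show that $d=\pm1$. In \cite{WuZhang} this
is done with the algebraic families of branes given by rational
$\mathbb G_m$-actions. One computes Floer cohomology within a family by
means of the twist triangle, identifies the support of a relative Floer
complex on $\mathbb G_m^2$, and differentiates an isomorphism of
families. We use no families. The autoequivalence acts on
$\HH^{\mathrm{odd}}\cong H^1(\Sigma_g;\La)$ by $d$, so it multiplies
$[\omega]$, a product of two odd classes, by $d^2$. But $[\omega]$ is
also the Kodaira--Spencer class $[q\,\partial\mu/\partial q]$, which
every $\La$-linear autoequivalence fixes. Hence $d^2=1$.

The class used here, and its invariance, are well known
\cite{Kaledin,SheridanFormulae}. Its identification with $[\omega]$ is a
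form of the divisor axiom. That idea goes back to \cite{SeidelICM}, and
Perutz and Sheridan \cite[Sections~2.8 and~3]{PerutzSheridan} combined it
with the product on Hochschild cohomology to prove split-generation. We
verify both properties in our setting. What is new is their use to
determine $d$.

The second step is to show that $d=1$ only for the identity. As in
\cite{OpperIntegration,WuZhang}, we take the logarithm of the functor.
Instead of extending the integration theorem of \cite{OpperIntegration}
to two-periodic categories, we write down the one homotopy that is
needed, by the usual device of polynomial forms on an interval.

The last step is a count. The group $H_g\rtimes\Gamma_g$ can move the
chain to its image under any autoequivalence, so its index in $G_g$ is at
most $|K|\leq2$. The shift supplies a second coset. Thus the isomorphism
in Theorem~\ref{thm:main} needs neither the rigidity of the Schmutz
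graph, nor a construction of the element with $d=-1$, nor a separate
argument in genus two. The kernels are read off afterwards.

Section~\ref{sec:input} collects the geometric input.
Section~\ref{sec:rigidity} proves that $|K|\leq2$, and
Section~\ref{sec:proof} deduces the theorem.

\section{The Fukaya category and chains of curves}\label{sec:input}

\subsection{Curve branes and chains}\label{sec:chains}

The elements of $\La$ are the series $\sum a_nq^{\lambda_n}$ with
$a_n\in\mathbb C$ and real $\lambda_n\to+\infty$. Each non-zero element
is uniquely $q^au$, with $a\in\mathbb R$ and $u$ \emph{unitary}, meaning
of valuation zero.

A \emph{curve brane} is an oriented non-separating simple closed curve
with a unitary rank-one local system. We suppress the spin structure,
since changing it amounts to changing the sign of the holonomy. The shift
reverses the orientation. A curve brane $X$ on $\gamma$ is
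\emph{spherical}, that is, $HF^*(X,X)\cong H^*(S^1;\La)$, and the
open--closed map sends its Chern character $\ch(X)$ to $[\gamma]\neq0$.
The Euler characteristic of Floer cohomology is the algebraic
intersection number, up to a universal sign. Geometric intersection
numbers are denoted by $i(\gamma,\delta)$.

A \emph{chain} is a sequence of oriented simple closed curves in which
consecutive curves cross once, positively, and all other pairs are
disjoint. For a chain of length $2g$ the intersection matrix has
determinant one, so the curves form a basis of $H_1(\Sigma_g;\Z)$. A
regular neighbourhood of their union therefore has genus $g$. Its Euler
characteristic is $1-2g$, so its complement is a disc. This has two
standard consequences \cite[Sections~1.3 and~2.3]{FarbMargalit}.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} Any two chains of length $2g$ are related by an
 orientation-preserving diffeomorphism. One identifies their
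 neighbourhoods and extends over the disc.
\item\label{C2} A mapping class which fixes the oriented isotopy class of
 each curve in such a chain is trivial. This is the Alexander method.
\end{enumerate}
Let $\zeta_1,\dots,\zeta_{2g}$ be the standard chain, and let $E_j$ be
$\zeta_j$ with the trivial local system.

\begin{theorem}[Auroux--Smith]\label{thm:input}
The following statements hold in $\mathscr F_g$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A homotopically non-trivial immersed curve is unobstructed if and
 only if its lifts to the universal cover are embedded. Transporting a
 brane through unobstructed curves, along a regular homotopy that sweeps
 zero area, preserves its isomorphism class.
\item Every spherical object with non-zero Chern character is isomorphic
 to a curve brane.
\item The objects $E_1,\dots,E_{2g}$ split-generate.
\item The closed--open map
 $\CO\colon H^*(\Sigma_g;\La)\to\HH^*(\mathscr F_g)$ is an isomorphism.
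\end{enumerate}
\end{theorem}

In \cite{AurouxSmith}, part (a) is Lemmas~2.2 and~2.12, part (b) is
Theorem~1.1, part (c) is Proposition~2.15, and part (d) is
Corollary~2.16. We also use two general properties of $\CO$; see for
example \cite[Section~2.5]{SheridanFano}. It is a unital ring
homomorphism, and its length-zero term at $E_j$ is the restriction map
$H^*(\Sigma_g;\La)\to H^*(\zeta_j;\La)=HF^*(E_j,E_j)$. Neither the cup
product nor the restriction has quantum corrections, because
$\pi_2(\Sigma_g)$ and $\pi_2(\Sigma_g,\zeta_j)$ vanish.

\subsection{Geometric autoequivalences}\label{sec:geometric}

Write $\rho\in H_g$ as $q^\ell\rho_0$, with
$\ell\in H^1(\Sigma_g;\mathbb R)$ and $\rho_0$ unitary. The
autoequivalence $R_\rho$ applies a symplectic isotopy of flux $\ell$ and
tensors with the flat line bundle $\rho_0$. Suppose that $X$ and $Y$ are
curve branes on $\gamma$ and $\delta$, that an oriented isotopy from
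$\gamma$ to $\delta$ sweeps area $a$, and that the holonomy of $Y$ is $u$
times that of $X$. By Theorem~\ref{thm:input}(a),
\begin{equation}\label{eq:transport}
 R_\rho X\simeq Y\qquad\text{whenever }\rho([\gamma])=q^au .
\end{equation}

The geometric section $s_g$ depends on a primitive of the pullback of
$\omega$ to the unit tangent bundle. It lets a mapping class act through
its balanced symplectic representative, which is unique up to Hamiltonian
isotopy \cite[Section~6]{SeidelGenusTwo}. Flux and holonomy are natural,
so $s_g(f)R_\rho s_g(f)^{-1}=R_{f\cdot\rho}$. The shift is central and
$\Pi^2=1$. We therefore have a homomorphism
\begin{equation}\label{eq:Theta}
 \Theta\colon(H_g\rtimes\Gamma_g)\times\Z/2\longrightarrow G_g,
 \qquad(\rho,f,\epsilon)\longmapsto R_\rho\,s_g(f)\,\Pi^\epsilon .
\end{equation}

The two quotients in Theorem~\ref{thm:main} record the action on
supports. For $g\geq3$, the class $\Psi_g(F)$ is the unique mapping class
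which takes the support of every curve brane $X$ to the support of
$F(X)$, up to unoriented isotopy. The class $\Psi_2^{\mathrm{or}}(F)$ is
characterized in the same way with oriented isotopy. The existence of
these classes is \cite[Proposition~7.7]{AurouxSmith}, and it will also
follow from our proof.

\subsection{Floer cohomology of curve branes}

Part (i) of the next lemma is a variant of
\cite[Corollary~2.11]{AurouxSmith}, proved by a similar adjustment of
flux. It allows the algebraic intersection number to vanish.

\begin{lemma}\label{lem:branes}
Let $X$ and $Y$ be curve branes on $\gamma$ and $\delta$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $[\gamma]$ and $[\delta]$ are linearly independent, then
 $\rk HF^*(X,Y)=i(\gamma,\delta)$.
\item If $X\simeq Y$, then $\gamma$ and $\delta$ are isotopic as oriented
 curves.
\item If $R_\rho X\simeq X$, then $\rho([\gamma])=1$.
\end{enumerate}
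\end{lemma}

\begin{proof}
(i) Fix a hyperbolic metric. A flux class can take any prescribed values
on $[\gamma]$ and $[\delta]$. By \eqref{eq:transport}, a single $R_\rho$
therefore takes both $X$ and $Y$ to branes on geodesics. These meet in
$i(\gamma,\delta)$ points and bound no bigon, so the Floer differential
is zero.

(ii) Chern characters give $[\gamma]=[\delta]$. The complement of an
annular neighbourhood of $\gamma$ has genus $g-1$ and two boundary
circles. It is thus a regular neighbourhood of a chain
$\eta_1,\dots,\eta_{2g-1}$. Each $[\eta_j]$ is independent of $[\gamma]$,
since it pairs non-trivially with an adjacent curve of the chain and
$[\gamma]$ does not. By (i), $i(\delta,\eta_j)=i(\gamma,\eta_j)=0$ for
all $j$. Hence $\delta$ can be isotoped off the chain and into the
annulus, where it is isotopic to $\gamma$. The orientations agree because
the homology classes do.

(iii) Write $\rho([\gamma])=q^au$, and suppose first that $a\neq0$. Let
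$S$ be $\Sigma_g$ cut along $\gamma$, and choose the boundary circle from
which moving inwards sweeps area of the same sign as $a$. Since $g\geq2$,
this circle generates a subgroup of infinite index in $\pi_1(S)$. The
interior of the corresponding cover is an annulus of infinite area. Push
the circle into this annulus, through embedded circles, until it has
swept area $|a|$, and project to $\Sigma_g$. The projected curves have
embedded lifts to the universal cover, because $\pi_1(S)$ injects into
$\pi_1(\Sigma_g)$. By Theorem~\ref{thm:input}(a), $R_\rho X$ is
isomorphic to a brane on the final curve, which is disjoint from
$\gamma$. Then $HF^*(X,R_\rho X)=0$, a contradiction.

So $a=0$, and $HF^*(X,R_\rho X)$ is the cohomology of a circle with
coefficients of monodromy $u$. This vanishes unless $u=1$.
\end{proof}

\subsection{Hochschild cohomology of the chain}

Let $\A$ be the full subcategory on $E_1,\dots,E_{2g}$, in the
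Morse--Bott model; see \cite[Section~7]{SeidelGenusTwo} and
\cite[Section~4]{SheridanPants}. On each $\zeta_j$ we choose a Morse
function with two critical points. Then $\A$ has the basis
\begin{equation}\label{eq:basis}
 e_j,u_j\in\A(E_j,E_j),\qquad
 x_j\in\A(E_j,E_{j+1}),\qquad
 y_j\in\A(E_{j+1},E_j),
\end{equation}
where $e_j$ is the cohomological unit and $u_j$ is odd. The operations
$\mu^n$ count rigid trees $v$ of pseudoholomorphic polygons joined by
gradient segments, with weights $\pm q^{\omega(v)}$. We have $\mu^1=0$.
By Poincar\'e duality, $\mu^2(y_j,x_j)$ and $\mu^2(x_j,y_j)$ are non-zero
multiples of $u_j$ and $u_{j+1}$ respectively.

Let $B=\bigoplus_{n\geq0}\A[1]^{\otimes n}$ be the bar coalgebra of
composable strings, with coproduct $\Delta$. A Hochschild cochain
$c=(c^0,c^1,\dots)$ is the same as a coderivation of $B$, and even
coderivations have odd Hochschild degree. The operations $\mu^n$ form an
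odd coderivation $b$ with $b^2=0$, and the Hochschild differential is
$[b,-]$.

By Theorem~\ref{thm:input}(c),(d) and Morita invariance, $\CO$ is a ring
isomorphism from $H^*(\Sigma_g;\La)$ to $\HH^*(\A)$. Since the
$[\zeta_j]$ form a basis of homology, the evaluation map
\begin{equation}\label{eq:ev}
 \ev\colon\HH^{\mathrm{odd}}(\A)\longrightarrow\bigoplus_j\La u_j,
 \qquad[c]\longmapsto c^0,
\end{equation}
is an isomorphism.

\section{The stabilizer of the generating chain}\label{sec:rigidity}

The aim of this section is to show that the group
\[
 K=\{F\in G_g\mid F(E_j)\simeq E_j\text{ for all }j\}
\]
has at most two elements.

Once isomorphisms $F(E_j)\simeq E_j$ are chosen, an element $F\in K$
restricts to an $A_\infty$-functor $(F^1,F^2,\dots)\colon\A\to\A$ which
is the identity on objects. Here we use the fact that quasi-equivalences
are invertible up to isomorphism \cite[Theorem~2.9]{SeidelBook}. Since
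$\A$ split-generates, the isomorphism class of this restriction
determines the element of $G_g$. Since $\mu^1=0$, the map $F^1$ is
invertible. The restriction is therefore a coalgebra automorphism of $B$
commuting with $b$, and we denote it by $F$ as well. Its natural action
on the ring $\HH^*(\A)$ is $F_*[c]=[FcF^{-1}]$, and
\begin{equation}\label{eq:equivariance}
 (FcF^{-1})^0=F^1(c^0).
\end{equation}

We begin with the normalization of Wu and Zhang.

\begin{lemma}\label{lem:scalar}
There is a homomorphism $d\colon K\to\La^\times$ such that
$F^1(u_j)=d(F)u_j$ for all $j$. If $d(F)=1$, the isomorphisms
$F(E_j)\simeq E_j$ can be chosen so that $F^1=\id$.
\end{lemma}

\begin{proof}
The map $F^1$ fixes $e_j$ and multiplies $u_j,x_j,y_j$ by non-zero
scalars $d_j,\alpha_j,\beta_j$. It respects $\mu^2$, so
$d_j=\alpha_j\beta_j=d_{j+1}$. Rescaling the chosen isomorphisms by
scalars $\lambda_j$ leaves this common value unchanged, and it is clearly
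multiplicative in $F$. The same rescaling multiplies $\alpha_j$ by
$\lambda_{j+1}/\lambda_j$. We may thus arrange that every $\alpha_j$ is
$1$, and then every $\beta_j$ is $d(F)$.
\end{proof}

Let $\partial=q\,\partial/\partial q$ be the derivation of $\La$ given by
\[
 \partial\Bigl(\sum a_nq^{\lambda_n}\Bigr)=\sum\lambda_na_nq^{\lambda_n}.
\]
The strings in the generators \eqref{eq:basis} form a basis of $B$. For a
$\La$-linear map $T\colon B\to B$, let $\partial T$ be the $\La$-linear
map obtained by applying $\partial$ to the matrix entries of $T$. This
operation obeys the Leibniz rule for compositions and tensor products.
The entries of $\Delta$ are constant, so $\partial b$ is a coderivation.
Differentiating $b^2=0$ gives $[b,\partial b]=0$. The
\emph{Kodaira--Spencer class} is
\[
 \KS=[\partial b]\in\HH^{\mathrm{even}}(\A).
\]

\begin{lemma}\label{lem:KS}
The Kodaira--Spencer class has the following properties.
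\begin{enumerate}[label=\textup{(\roman*)}]
\item $F_*\KS=\KS$ for every $F\in K$.
\item $\KS=\pm\CO([\omega])$, where the sign depends only on conventions.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Differentiating $\Delta F=(F\otimes F)\Delta$ shows that
$(\partial F)F^{-1}$ is a coderivation. Differentiating $Fb=bF$ and
multiplying by $F^{-1}$ on the right gives
\[
 F(\partial b)F^{-1}-\partial b=[\,b,(\partial F)F^{-1}].
\]

(ii) The complement of $\bigcup\zeta_j$ is a disc of area one. Choose a
point $p$ in it which is a regular value of all the countably many rigid
trees $v$. Each $v$ has boundary on the chain, so its area $\omega(v)$
equals its degree $\deg_pv$ over $p$. Its contribution
$\pm q^{\omega(v)}$ to $b$ therefore becomes
\begin{equation}\label{eq:weight}
 \pm(\deg_pv)\,q^{\omega(v)}
\end{equation}
in $\partial b$.

The class $[\omega]$ is Poincar\'e dual to $p$. By definition,
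$\CO([\omega])$ is then represented by the count of rigid trees with one
interior marked point that maps to $p$. For this count we use the
perturbation data pulled back from the unmarked trees. A component which
becomes unstable when the marked point is forgotten is then an
unperturbed holomorphic disc or bigon with boundary on the chain. Such a
component is constant, because the $\zeta_j$ are essential and bound no
bigons. It cannot pass through $p$, so it does not occur.

The marked point adds two to the dimension and the constraint subtracts
two. Hence the objects being counted are exactly the pairs consisting of
a rigid tree $v$ and a point of $v^{-1}(p)$. The sign of a pair is the
sign of $v$ times the local degree at that point. Summing over
$v^{-1}(p)$ gives \eqref{eq:weight} again.
\end{proof}

\begin{proposition}\label{prop:sign}
Every $F\in K$ satisfies $d(F)^2=1$.
\end{proposition}

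\begin{proof}
By \eqref{eq:ev} and \eqref{eq:equivariance}, $F_*$ acts on
$\HH^{\mathrm{odd}}(\A)$ as the scalar $d(F)$. Choose
$a,a'\in H^1(\Sigma_g;\La)$ with $a\cup a'=[\omega]$. By
Lemma~\ref{lem:KS}(ii),
\[
 \KS=\pm\CO(a)\CO(a')\neq0 .
\]
Since $F_*$ is multiplicative, Lemma~\ref{lem:KS}(i) gives
$\KS=F_*\KS=d(F)^2\KS$.
\end{proof}

\begin{proposition}\label{prop:injective}
The homomorphism $d$ is injective. Consequently $|K|\leq2$.
\end{proposition}

\begin{proof}
Let $d(F)=1$. By Lemma~\ref{lem:scalar} we may assume $F^1=\id$. Then
$F-1$ lowers the length of strings, so $c=\log F$ is a finite sum on each
string and also lowers length. It commutes with $b$, and it is an even
coderivation because
\[
 \Delta c=\log(F\otimes F)\,\Delta=(c\otimes1+1\otimes c)\,\Delta .
\]
Since $c^0=0$, the isomorphism \eqref{eq:ev} shows that $c=[b,h]$ for an
odd coderivation $h$.

Write $h^0=\sum\lambda_je_j$. After subtracting from $h$ a multiple of a
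cocycle representing the unit of $\HH^*(\A)$, we have $\lambda_1=0$. As
$\mu^1=0$,
\[
 0=c^1(x_j)=(\pm\lambda_j\pm\lambda_{j+1})\,x_j
\]
for each $j$. Thus $h^0=0$, and $h$ does not raise length.

Let $\Omega=\La[t]\oplus\La[t]\,dt$ be the polynomial de Rham algebra,
graded modulo two. The bar construction of $\Omega\otimes\A$ over
$\Omega$ is $\Omega\otimes B$, with differential $D=d_{\mathrm{dR}}+b$.
Put
\[
 \xi=[D,th]=tc+dt\,h .
\]
This is an even $\Omega$-linear coderivation with $\xi^0=0$, and it
commutes with $D$. It is locally nilpotent, since $c$ lowers length, $h$
does not raise it, and $(dt)^2=0$. Hence $\exp\xi$ is an
$A_\infty$-automorphism of $\Omega\otimes\A$.

Let $I\colon\A\to\Omega\otimes\A$ be the inclusion, and let
$r_0,r_1\colon\Omega\otimes\A\to\A$ be the evaluations at $t=0$ and
$t=1$, both of which kill $dt$. Since $\La$ has characteristic zero, $I$
is a quasi-equivalence. Both $r_0$ and $r_1$ are left inverse to it, so
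they are isomorphic $A_\infty$-functors. Therefore
\[
 F=\exp c=r_1\circ\exp\xi\circ I\;\simeq\;r_0\circ\exp\xi\circ I=\id .
\]
This proves injectivity, and Proposition~\ref{prop:sign} gives
$|K|\leq2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We show that the homomorphism $\Theta$ of \eqref{eq:Theta} is bijective
and then compute the two kernels.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Injectivity.} Lemma~\ref{lem:branes}(iii), applied to the $E_j$,
shows that $\rho\mapsto R_\rho$ is injective. Suppose that
$R_\rho s_g(f)\Pi^\epsilon=1$. Conjugation by this element sends
$R_{\rho'}$ to $R_{f\cdot\rho'}$. So $f$ fixes every character $\rho'$,
and hence acts trivially on $H_1(\Sigma_g;\Z)$. The element then sends
$E_1$ to a curve brane of class $(-1)^\epsilon[\zeta_1]$, which forces
$\epsilon=0$. By Lemma~\ref{lem:branes}(ii), $f$ fixes the oriented
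isotopy class of every $\zeta_j$. Thus $f=1$ by \ref{C2}, and finally
$\rho=1$.

\smallskip
\emph{Surjectivity.} Let $N=\Theta(H_g\rtimes\Gamma_g)$, and let
$F\in G_g$. Each $F(E_j)$ is spherical with non-zero Chern character. By
Theorem~\ref{thm:input}(b), it is isomorphic to a curve brane on some
oriented curve $\gamma_j$. Since $F$ preserves Euler characteristics of
Floer groups, the $\gamma_j$ have the same algebraic intersection matrix
as the $\zeta_j$. In particular their classes are linearly independent,
and Lemma~\ref{lem:branes}(i) gives
\[
 i(\gamma_j,\gamma_k)=\rk HF^*(E_j,E_k)=i(\zeta_j,\zeta_k)
 \qquad(j\neq k).
\]
The geodesic representatives of the $\gamma_j$ therefore form a chain. By
\ref{C1}, some $f\in\Gamma_g$ takes each $\zeta_j$ to $\gamma_j$ up to
oriented isotopy.

Now $s_g(f)^{-1}F(E_j)$ is a curve brane in the oriented isotopy class of
$\zeta_j$. A character may take arbitrary values on the basis
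$[\zeta_1],\dots,[\zeta_{2g}]$. By \eqref{eq:transport}, there is thus
$\rho\in H_g$ with $s_g(f)^{-1}F(E_j)\simeq R_\rho E_j$ for all $j$. This
means that $F\in s_g(f)R_\rho K$. Hence $G_g=NK$, and
Proposition~\ref{prop:injective} gives
\[
 [G_g:N]\leq|K|\leq2 .
\]
By injectivity, $N$ already has index two in the image of $\Theta$. So
$\Theta$ is an isomorphism. In particular $\Pi$ has order two and $H_g$
is normal.

\smallskip
\emph{The kernels.} The element $R_\rho s_g(f)\Pi^\epsilon$ sends a curve
brane on $\gamma$ to a curve brane whose support is isotopic to
$f(\gamma)$, with the orientation reversed when $\epsilon=1$. For
$g\geq3$ this says that $\Psi_g(R_\rho s_g(f)\Pi^\epsilon)=f$, which
proves (i).

In genus two, $\iota$ fixes the unoriented isotopy class of every simple
closed curve \cite[Section~3.4]{FarbMargalit} and acts by $-1$ on
homology. It therefore reverses every oriented non-separating curve, and
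\[
 \Psi_2^{\mathrm{or}}\bigl(R_\rho s_2(f)\Pi^\epsilon\bigr)
 =f\iota^\epsilon .
\]
Hence $\Psi_2^{\mathrm{or}}(\Pi)=\iota$, and the kernel is
$H_2\sqcup H_2\sigma$ with $\sigma=\Pi s_2(\iota)^{-1}$. Since
$\sigma^2=1$ and
$\sigma R_\rho\sigma^{-1}=R_{\iota\cdot\rho}=R_{\rho^{-1}}$, this group
is $\Dih(H_2)$, which proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abouzaid}
M.~Abouzaid,
\emph{On the Fukaya categories of higher genus surfaces},
Adv. Math. \textbf{217} (2008), 1192--1235.

\bibitem{AurouxSmith}
D.~Auroux and I.~Smith,
\emph{Fukaya categories of surfaces, spherical objects and mapping class
groups}, Forum Math. Sigma \textbf{9} (2021), Paper No.~e26.

\bibitem{COS}
A.~Canonaco, M.~Ornaghi, and P.~Stellari,
\emph{Localizations of the category of $A_\infty$ categories and internal
Homs}, Doc. Math. \textbf{24} (2019), 2463--2492.

\bibitem{FarbMargalit}
B.~Farb and D.~Margalit,
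\emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem{HKK}
F.~Haiden, L.~Katzarkov, and M.~Kontsevich,
\emph{Flat surfaces and stability structures},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 247--318.

\bibitem{Kaledin}
D.~Kaledin,
\emph{Some remarks on formality in families},
Mosc. Math. J. \textbf{7} (2007), 643--652.

\bibitem{OpperIntegration}
S.~Opper,
\emph{Integration of Hochschild cohomology, derived Picard groups and
uniqueness of lifts}, arXiv:2405.14448.

\bibitem{OpperSurface}
S.~Opper,
\emph{Autoequivalences of Fukaya categories of surfaces and graded gentle
algebras}, arXiv:2510.11543.

\bibitem{PerutzSheridan}
T.~Perutz and N.~Sheridan,
\emph{Automatic split-generation for the Fukaya category},
arXiv:1510.03848.

\bibitem{Schmutz}
P.~Schmutz Schaller,
\emph{Mapping class groups of hyperbolic surfaces and automorphism groups
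of graphs}, Compositio Math. \textbf{122} (2000), 243--260.

\bibitem{SeidelICM}
P.~Seidel,
\emph{Fukaya categories and deformations},
Proceedings of the International Congress of Mathematicians
(Beijing, 2002), Vol.~II, 351--360.

\bibitem{SeidelBook}
P.~Seidel,
\emph{Fukaya categories and Picard--Lefschetz theory},
European Mathematical Society, Z\"urich, 2008.

\bibitem{SeidelGenusTwo}
P.~Seidel,
\emph{Homological mirror symmetry for the genus two curve},
J. Algebraic Geom. \textbf{20} (2011), 727--769.

\bibitem{SheridanPants}
N.~Sheridan,
\emph{On the homological mirror symmetry conjecture for pairs of pants},
J. Differential Geom. \textbf{89} (2011), 271--367.

\bibitem{SheridanFano}
N.~Sheridan,
\emph{On the Fukaya category of a Fano hypersurface in projective space},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{124} (2016), 165--317.

\bibitem{SheridanFormulae}
N.~Sheridan,
\emph{Formulae in noncommutative Hodge theory},
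J. Homotopy Relat. Struct. \textbf{15} (2020), 249--299.

\bibitem{Toen}
B.~To\"en,
\emph{The homotopy theory of dg-categories and derived Morita theory},
Invent. Math. \textbf{167} (2007), 615--667.

\bibitem{WuZhang}
D.~Wu and N.~Zhang,
\emph{The derived Picard group of Fukaya categories of closed surfaces},
arXiv:2609.37403.

\end{thebibliography}
\end{document}
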